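\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\im}{\operatorname{im}}
\allowdisplaybreaks

\title{Secure Source Coding with a Two-Sided Helper\\ and Arbitrary Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alice sends an i.i.d.\ source $X^n$ losslessly to Bob over a public link. A helper, Helen, observes $Y^n$ and sends a secure message of rate $R_y$ to both of them. Bob has side information $W^n$, and the eavesdropper, Eve, has side information $Z^n$. Tandon, Ulukus and Ramchandran found the rate-equivocation region when $Z$ is absent and $Y\to X\to W$ is a Markov chain. We remove the Markov chain and give a single-letter region for every $p(x,y,w)$. Their additive formula for the equivocation fails in general: one bit from Helen can yield two bits of uncertainty at Eve. We extend the characterization to every source for which $W$ is less noisy than $Z$, for randomized and for deterministic helpers. Finally, we show that no such characterization covers all sources. When $Z$ is arbitrary, no algorithm can approximate the region, even to within one bit.
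\end{abstract}

\section{Introduction}

A secret key shared by a sender and a receiver buys uncertainty at an eavesdropper, bit for bit \cite{Shannon}. Tandon, Ulukus and Ramchandran \cite{TUR} showed that coded side information can take the place of the key. In their two-sided helper model, Helen describes $Y^n$ to both Alice and Bob at rate $R_y$, and Alice describes $X^n$ at rate $R_x$ over a link that Eve observes. The rates are constrained as in source coding with a helper \cite{AK,Wyner}, and the optimal equivocation is
\begin{align}
\Delta=\min\big(H(X),\,R_y+I(X;W)\big),\label{old}
\end{align}
where $W$ is Bob's side information. This result \cite[Theorem 4]{TUR} rests on two assumptions: $Y\to X\to W$ is a Markov chain, and Eve has no side information.

We determine what happens when these assumptions are dropped. The first can be removed completely, at the price of a new formula. The second can be relaxed to the condition that Bob's side information is less noisy than Eve's. With no condition at all, the region is not computable.

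\medskip\noindent\textbf{Related Work}: Uncoded side information at Bob and Eve was treated by Prabhakaran and Ramchandran \cite{PR}. For a one-sided helper, whose message reaches only Bob, inner and outer bounds with side information at Eve are given in \cite{GEP,VP}. The closest work to ours is that of Chia and Kittichokechai \cite{CK13}, who study a randomized two-sided helper with side information at both Bob and Eve. They give a general inner bound and solve special cases under Markov conditions. The idea of extracting a key from the helper's description, and supplementing it with fresh random bits, appears in their scheme. Other helper models are studied in \cite{Public,Bross}.

Undecidability is known for channels with memory \cite{EP} and for network coding \cite{Li}. Recent papers prove the uncomputability of quantum capacity \cite{QC} and of Gaussian network capacity \cite{GN}. Like \cite{QC}, we start from the undecidability of subgroup tests, due to Bowen, Chapman, Lubotzky and Vidick \cite{BCLV,BCV}. One step of our reduction is a variant of the Friedgut--Kalai--Naor theorem \cite{FKN}, which we prove in the form needed.

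\medskip\noindent\textbf{Summary of Main Results}: Section \ref{secW} gives the region for arbitrary $p(x,y,w)$. Section \ref{secLN} adds side information at Eve under the less noisy condition, and also covers deterministic and one-sided helpers. These results use standard coding tools. Section \ref{secZ} shows that the region for arbitrary $p(x,y,w,z)$ is uncomputable, and its proof is the main technical part of the paper. In Section \ref{secEx} we evaluate the region for binary sources and find equivocation up to twice the value in (\ref{old}).

\section{Main Results}
\subsection{Arbitrary Side Information at Bob}\label{secW}

Let $(X^n,Y^n,W^n,Z^n)$ be i.i.d.\ according to $p(x,y,w,z)$ on finite alphabets. In an $(n,2^{nR_x},2^{nR_y})$ code, Helen maps $Y^n$ to a message $J_y$ of rate $R_y$, and Alice maps $(X^n,J_y)$ to a message $J_x$ of rate $R_x$. Bob estimates $X^n$ from $(J_x,J_y,W^n)$. Unless stated otherwise, the encoders may use private randomness.

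A nonnegative triple $(R_x,R_y,\Delta)$ is achievable if, for every $\epsilon>0$, there are arbitrarily long codes with rates $R_x+\epsilon$ and $R_y+\epsilon$, error probability at most $\epsilon$, and $H(X^n|J_x,Z^n)\ge n(\Delta-\epsilon)$. The closed set of achievable triples is denoted by $\mathcal R_{2-sided}$. Logarithms are binary, and $[a]^+=\max(a,0)$.

\begin{Theo}\label{T1}
Let $Z$ be constant. For every $p(x,y,w)$, $\mathcal R_{2-sided}$ consists of the nonnegative triples that satisfy
\begin{align*}
R_x&\ge H(X|V,W),\\
R_y&\ge I(Y;V|X,W),\\
R_x+R_y&\ge H(X|W)+I(Y;V|X,W),\\
\Delta&\le \min\big(H(X),\ R_y+I(X;V,W),\ R_y+I(W;V,X)\big),\\
\Delta&\le 2R_y+I(X;W)-I(Y;V|X,W)
\end{align*}
for some $p(x,y,w)p(v|y)$ with $|\mathcal V|\le|\mathcal Y|+2$.
\end{Theo}
Theorem \ref{T1} is a special case of Theorem \ref{T2} below.

\begin{Remark}\label{R1}
The rate constraints describe the familiar region $R_x\ge H(X|V,W)$, $R_y\ge I(Y;V|W)$. Indeed, if $I(Y;V|W)>R_y$, let $V'$ equal $V$ with probability $R_y/I(Y;V|W)$ and an erasure otherwise. Then $I(Y;V'|W)=R_y$ and $H(X|V',W)\le H(X|W)+I(Y;V|X,W)-R_y$. When $Y\to X\to W$, we have $I(W;V,X)=I(X;W)$, and the bounds on $\Delta$ reduce to (\ref{old}). Thus Theorem \ref{T1} contains \cite[Theorems 2 and 4]{TUR}.
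\end{Remark}

\subsection{Less Noisy Side Information at Bob}\label{secLN}

We call $W$ \emph{less noisy} than $Z$ if $I(U;W)\ge I(U;Z)$ for every distribution of $(U,X,Y)$ at the input of the channel $p(w,z|x,y)$. This holds if $Z$ is constant, if Bob knows $Z$, or if $(X,Y)\to W\to Z$. Given $p(v|y)$ and $R_y$, define
\begin{align}
\xi&=H(X|V,W)+[I(Y;V|W)-R_y]^+,\\
R_k&=\min\big(R_y,\ I(Y;V|X,Z)+[R_y-I(Y;V|W)]^+\big).
\end{align}

\begin{Theo}\label{T2}
If $W$ is less noisy than $Z$, then $\mathcal R_{2-sided}$ consists of the nonnegative triples that satisfy
\begin{align}
R_x\ge\xi,\qquad R_y\ge I(Y;V|X,W),\qquad \Delta\le H(X|Z)-[\xi-R_k]^+\label{reg}
\end{align}
for some $p(x,y,w,z)p(v|y)$ with $|\mathcal V|\le|\mathcal Y|+2$. If Helen must be deterministic, the region is obtained by replacing $R_k$ with $\min(R_k,H(Y|X,Z))$. If the helper is one-sided, it is obtained by replacing $R_k$ with $0$. In all three cases, these triples are achievable for every $p(x,y,w,z)$ and every finite $\mathcal V$.
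\end{Theo}
We prove Theorem \ref{T2} in the Appendix. The chain $V\to Y\to(X,W,Z)$ gives
\begin{align}
\xi&=\max\big(H(X|V,W),\ H(X|W)+I(Y;V|X,W)-R_y\big),\label{id1}\\
R_k-\xi&=R_y+\min\big(-\xi,\ I(V;W|X)-I(V;Z|X)-H(X|W)\big).\label{id2}
\end{align}
Substituting these in (\ref{reg}) with $Z$ constant yields Theorem \ref{T1}.

The coding scheme has two parts.
\begin{enumerate}
\item Helen quantizes $Y^n$, bins the result, and fills any remaining rate with random bits. Alice need not decode the quantization, and Bob may be able to do so only after Alice has spoken.
\item Alice bins $X^n$ at rate $\xi$. She encrypts the bin index with a key of rate up to $R_k$, which she extracts from Helen's message.
\end{enumerate}

\begin{Remark}
The formal model in \cite{TUR} has a deterministic helper. With no $W$, such a helper cannot provide equivocation above $H(Y)$. Hence (\ref{old}) has to be read as allowing Helen to randomize, as she does in \cite[Remark 1]{TUR}. Theorem \ref{T2} gives the exact region under both readings.
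\end{Remark}

\subsection{Arbitrary Side Information at Eve}\label{secZ}

The remaining question is whether the less noisy condition can also be removed. Distances between triples are measured in the maximum norm.

\begin{Theo}\label{T3}
There is no algorithm which, given a rational distribution $p(x,y,w,z)$ and a rational triple,
\begin{enumerate}
\item halts whenever no point of $\mathcal R_{2-sided}$ is within one bit of the triple, and
\item runs forever whenever the triple belongs to $\mathcal R_{2-sided}$.
\end{enumerate}
This is true for randomized and for deterministic helpers, even if $X$ is independent of $(Y,Z)$.
\end{Theo}
The proof is in the Appendix. It builds a source for which a good helper must send sums of symbols taken at different times. Near optimality forces these sums to link the time indices into a graph with prescribed neighborhoods, and the existence of such graphs is undecidable.

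\begin{Remark}
Consider any formula that involves a computable number of source letters, auxiliary variables on alphabets of computable size, and finitely many equalities and non-strict inequalities between linear combinations of rates and entropies. By compactness, a grid search halts exactly on the triples that violate the formula. Theorem \ref{T3} therefore rules out every such description of $\mathcal R_{2-sided}$.
\end{Remark}

\section{Example: Binary Symmetric Sources}\label{secEx}

Let $Y$ and $W$ be independent fair bits, and let $X=Y\oplus W\oplus B$, where $B\sim\mathrm{Ber}(\delta)$ is independent of both. Let $Z$ be constant and $R_y\le1$. Write $h_2$ for the binary entropy, $a*b=a(1-b)+b(1-a)$, and $\xi^*=h_2(\delta*h_2^{-1}(1-R_y))$. The region is
\begin{align}
R_x\ge\xi^*,\qquad \Delta\le\min(1,\ R_y+1-\xi^*).\label{ex}
\end{align}
For achievability, pass $Y$ through a binary symmetric channel with crossover probability $h_2^{-1}(1-R_y)$ to obtain $V$. Then $I(Y;V|W)=I(Y;V|X)=R_y$, so $\xi=\xi^*$ and $R_k=R_y$. For the converse, Remark \ref{R1} and Mrs.\ Gerber's lemma \cite{MGL} give $\xi\ge\xi^*$ for every $V$, while $R_k\le R_y$.

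Since $I(X;W)=0$, formula (\ref{old}) would give $\Delta=R_y$. The true value is strictly larger whenever $0<R_y<1$ and $\delta<1/2$. At $\delta=0$ it is $\min(1,2R_y)$. Each bit from Helen then removes one bit from Alice's message and encrypts another.

\section{Conclusions}

We found the two-sided helper region for all sources with no side information at Eve, and more generally when Bob's side information is less noisy than hers. For unrestricted sources the region is uncomputable. Our reduction uses growing alphabets, side information at Bob, and a two-sided helper. It does not settle the case of arbitrary $Z$ when $W$ is absent, or when the helper is one-sided as in \cite{GEP,VP}.

\section{Appendix}
\subsection{Proof of Theorem \ref{T2}}
\subsubsection{Achievability}

We use the following form of privacy amplification \cite[Chapter 17]{CKbook}. For finite random variables $A,B_1,\dots,B_k$ and $\rho\ge0$, there are maps $b$ from $A^N$ to $\lfloor N\rho\rfloor$ bits with
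\begin{align}
H(b(A^N)|B_j^N)=N\min(\rho,H(A|B_j))-o(N)\quad\text{for all }j.\label{bin}
\end{align}
A uniformly random map achieves this on average for each $j$. No map exceeds $N\min(\rho,H(A|B_j))$, so one map works for all $j$.

Each stage below treats a block of the previous stage as one letter. Entropies are normalized per source symbol, and $\approx$ denotes equality up to an arbitrarily small error.
\begin{enumerate}
\item Quantization at Helen: By the covering and Markov lemmas, there is a function $\tilde V$ of a block of $Y$, of rate $\approx I(Y;V)$, whose codeword is jointly typical with all four sources with high probability. Let $B$ be $W$, $(X,W)$ or $(X,Z)$. Typicality bounds $H(B|\tilde V)$ by $H(B|V)$ and $H(Y|\tilde V,B)$ by $H(Y|V,B)$, up to small errors. These bounds give the two sides of $H(\tilde V|B)\approx I(Y;V|B)$.

\item Binning at Helen: Apply (\ref{bin}) to $\tilde V$ at rate $R_1=\min(R_y,I(Y;V|W))$, and call the result $J_1$. Then $H(J_1|W)\approx R_1$ and $H(J_1|X,W)\approx I(Y;V|X,W)$. Hence
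\[
H(X|J_1,W)=H(X|W)-H(J_1|W)+H(J_1|X,W)\approx\xi .
\]
Also, $H(J_1|X,Z)\approx\min(R_1,I(Y;V|X,Z))$.

\item Padding at Helen: She appends $J_2$ of rate $R_y-R_1$ and sends $J=(J_1,J_2)$. If $J_2$ consists of fresh random bits, then $H(J|X,Z)\approx R_k$. A deterministic helper obtains $J_2$ by applying (\ref{bin}) to $Y$ with $B_1=(J_1,X,Z)$. This gives $H(J|X,Z)\approx\min(R_k,H(Y|X,Z))$.

\item Encoding at Alice: She computes a Slepian--Wolf bin index of $X$, of rate $\approx\xi$, for a decoder that knows $(J,W)$. She applies (\ref{bin}) to $J$, with $B_1=(X,Z)$, to obtain a key $K$ of rate $\min(\xi,H(J|X,Z))$. She adds $K$ to the first bits of the index. With a one-sided helper, $K$ is empty. Bob removes the key and decodes.

\item Equivocation: We have $H(X|J_x,Z)=H(X|Z)-H(J_x|Z)+H(K|X,Z)$, and $J_x$ has rate $\approx\xi$. This gives (\ref{reg}) and its two variants.
\end{enumerate}

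\subsubsection{Converse}

Write $X_{-i}$ for $X^n$ without $X_i$, and let $\epsilon_n$ be the Fano term. Define
\[
V_i=(J_y,X_{-i},W_{-i},Y^{i-1},Z^{i-1}),\qquad U_i=(J_y,X_{-i},W_{i+1}^n,Z^{i-1}),
\]
and put $V=(Q,V_Q)$ with $Q$ uniform on $\{1,\dots,n\}$. The chain $V_i\to Y_i\to(X_i,W_i,Z_i)$ holds.

Let $n\xi_n=H(X^n|J_y,W^n)$. Then $R_x\ge\xi_n-\epsilon_n$ and $\xi_n\ge H(X|V,W)$. Given $(X^{i-1},Y^{i-1},W^{i-1})$, the sequence $Z^{i-1}$ is independent of $J_y$ and of the later letters. The chain rule therefore gives $I(J_y;Y^n|X^n,W^n)=nI(Y;V|X,W)$, and
\[
nR_y\ge I(J_y;X^n,Y^n|W^n)=nH(X|W)-n\xi_n+nI(Y;V|X,W).
\]
Since $\xi_n\le H(X|W)$, we obtain $R_y\ge I(Y;V|X,W)$. By (\ref{id1}), we also obtain $\xi_n\ge\xi$.

The Csisz\'ar sum identity and the less noisy condition give $I(J_x;Z^n)\le I(J_x;W^n)$. Since $J_x$ is generated from $(X^n,J_y)$,
\[
I(J_x;X^n,J_y|Z^n)\ge I(J_x;X^n,J_y|W^n)\ge I(J_x;X^n|J_y,W^n)\ge n(\xi_n-\epsilon_n).
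\]
It follows that
\begin{align}
H(X^n|J_x,Z^n)\le H(X^n,J_y|J_x,Z^n)\le nH(X|Z)+H(J_y|X^n,Z^n)-n(\xi_n-\epsilon_n).\label{eqv}
\end{align}
The middle term on the right is at most $nR_y$. For a deterministic helper it is also at most $nH(Y|X,Z)$. For a one-sided helper it can be omitted, because then $I(J_x;X^n|Z^n)=I(J_x;X^n,J_y|Z^n)$.

It remains to obtain the second term of the minimum in (\ref{id2}). We have
\begin{align*}
H(J_y|X^n,Z^n)-n\xi_n&= H(J_y)-I(J_y;X^n,Z^n)-nH(X|W)+I(J_y;X^n|W^n)\\
&\le nR_y-nH(X|W)+I(J_y;W^n|X^n)-I(J_y;Z^n|X^n).
\end{align*}
By the Csisz\'ar sum identity, the last difference equals
\[
\sum_i\big[I(U_i;W_i|X_i)-I(U_i;Z_i|X_i)\big]\le n\big[I(V;W|X)-I(V;Z|X)\big].
\]
The inequality holds because $V_i$ contains $U_i$, and $I(V_i;W_i|U_i,X_i)\ge I(V_i;Z_i|U_i,X_i)$ by the less noisy condition. Together with (\ref{eqv}), (\ref{id2}) and $\Delta\le H(X|Z)$, this gives (\ref{reg}).

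The support lemma \cite{CKbook} preserves $p(y)$, $H(X|V,W)$, $H(Y|V,X,W)$ and $H(Y|V,X,Z)$ with $|\mathcal V|\le|\mathcal Y|+2$. Compactness then lets us pass to the limit of vanishing error.

\subsection{Proof of Theorem \ref{T3}}
\subsubsection{Permutation Tests and Tiles}

A \emph{test} consists of a finite set $\Sigma$, a finite subset $\mathcal G$ of the free group on $\Sigma$, and a family $\mathcal D$ of subsets of $\mathcal G$. When the group acts on a finite set, a point $i$ is \emph{accepted} if $\{\omega\in\mathcal G:i\omega=i\}\in\mathcal D$. The following result is \cite[Theorems 7.3 and 7.4]{BCLV} combined with \cite[Theorem 2.31]{BCV}, after taking the conjunction of the challenges of the subgroup test.

\begin{Lem}[Bowen, Chapman, Lubotzky, Vidick]\label{AL}
From a Turing machine one can compute a test with the following properties. If the machine halts, then in some nonempty finite action every point is accepted. Otherwise there is $\lambda>0$ such that every finite action rejects at least a fraction $\lambda$ of its points.
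\end{Lem}

Fix a machine and its test. Let $\ell\ge2$ bound the lengths of the words in $\mathcal G$. Let $C$ be the number of group elements of length at most $3\ell$, and call $1,\dots,C$ \emph{colors}. A \emph{view} assigns a color to each element of length at most $\ell$.

A \emph{tile} is a view $\beta$, with color $c=\beta(1)$, together with views $\beta_a$ for $a\in\im\beta$, such that
\begin{itemize}
\item $\beta_c=\beta$, $\beta_a(1)=a$, and $\{\omega\in\mathcal G:\beta(\omega)=c\}\in\mathcal D$;
\item $\beta(\gamma\omega)=\beta_{\beta(\gamma)}(\omega)$ for $\gamma\in\Sigma^{\pm1}$ and $|\omega|<\ell$;
\item $b\in\im\beta_a$ if and only if $a\in\im\beta_b$, for $a,b\in\im\beta$.
\end{itemize}
The set $\mathcal T$ of tiles is finite and computable. Each $a\in\im\beta\setminus\{c\}$ is a \emph{port} with \emph{label} $\{\beta,\beta_a\}$. It is a \emph{tail} if $c<a$ and a \emph{head} otherwise. A \emph{corner} is a pair $\{a,b\}$ of distinct ports with $b\in\im\beta_a$. The corners containing $a$ correspond to the colors in $(\im\beta\cap\im\beta_a)\setminus\{a,c\}$, so their number depends only on the label.

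A \emph{configuration} is a nonempty finite set of vertices carrying tiles, with a partial matching of tails to heads of the same label. It defines a graph of degree at most $C$. Write $i[a]$ for the neighbor of $i$ through port $a$, whose view is $\beta_a$, and put $i[c]=i$. A vertex is \emph{good} if all its ports are matched and $i[a][b]=i[b]$ whenever $\{a,b\}$ is one of its corners.

\begin{Lem}\label{tiles}
If the machine halts, some configuration has only good vertices. Otherwise, the fraction of vertices that are not good is bounded away from zero over all configurations.
\end{Lem}
\noindent\textbf{Proof.} Take an action with all points accepted. Color it greedily so that distinct points within distance $3\ell$ have different colors. Give $i$ the view that maps $\omega$ to the color of $i\omega$, and join points within distance $\ell$. All vertices are then good.

Conversely, in a configuration define $i\gamma=i[\beta(\gamma)]$, where $\beta$ is the view of $i$. We claim that $i\gamma_1\cdots\gamma_k=i[\beta(\gamma_1\cdots\gamma_k)]$ for $k\le\ell$, if all vertices within distance $k$ of $i$ are good. Put $a=\beta(\gamma_1)$ and $b=\beta(\gamma_1\cdots\gamma_k)=\beta_a(\gamma_2\cdots\gamma_k)$. By induction the left side is $i[a][b]$. This equals $i[b]$ trivially if $a,b,c$ are not distinct, and by goodness otherwise.

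In particular $i\gamma\gamma^{-1}=i$. So each generator is injective on the vertices whose $\ell$-neighborhood is good, and we extend it from there to a permutation. In the resulting action, every vertex whose $2\ell$-neighborhood is good is accepted. Degrees are bounded, so Lemma \ref{AL} completes the proof. \hfill$\square$

\subsubsection{The Source}

For an integer $h\ge\max(C,10)$, set
\[
m=h^7,\qquad q=h^{-4},\qquad L=m^3,\qquad \varepsilon=2^{-L^2},\qquad \mathbb F=GF(2^L).
\]
Choose \emph{fixed vectors} in $\mathbb F^6$, any six of which are linearly independent (Vandermonde vectors will do). They are $u_1,\dots,u_4$, and $v_{ab,s}$ for each unordered pair of colors $ab$ and each $s\in\{1,\dots,m\}$. For a port $p=a$ of a tile of color $c$, write $v_{p,s}=v_{ca,s}$.

Each tile $t$ carries a vector space $\B_t$, which is a direct sum of \emph{blocks} $\mathbb F^6$. There is one block for each corner, and it belongs to both ports of the corner. Each port also has \emph{private} blocks. Number the labels $1,2,\dots$, and give a port $p$ with label number $j$ enough private blocks to have $w_p=4C+j$ blocks in all. Thus the \emph{weight} $w_p$ identifies the label, and at least $3w_p/4$ of the blocks are private. For a set $P$ of ports, let $w(P)=\sum_{p\in P}w_p$.

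Let $K_p(s)$ be the $w_p$-dimensional space spanned by the copies of $v_{p,s}$ in the blocks of $p$. Let $K_0$ be spanned by the copies of $u_1,\dots,u_4$ in the private blocks of the tails. For indices $s=(s_p)$ and a set $A$ of ports, put $K(s,A)=\sum_{p\in A}K_p(s_p)$. We omit $A$ when it contains all ports.

A \emph{tolerated} subspace $\Lambda\subset\B_t$ is specified by a \emph{guess} $g_p\in\{1,\dots,m\}$ for each port and by two indices $s',s''$ for each corner. It is spanned by
\begin{itemize}
\item $v_{p,g_p}$ in each private block of a tail $p$;
\item $v_{p,g_p},u_1,\dots,u_4$ in each private block of a head $p$;
\item $v_{ca,g_a},v_{cb,g_b},v_{ab,s'},v_{ab,s''}$ in the block of each corner $\{a,b\}$.
\end{itemize}
In any block, $\Lambda$ and $K_0+K(s,A)$ together involve at most six fixed vectors. Therefore
\begin{align}
\Lambda\cap\big(K_0+K(s,A)\big)=K\big(s,\{p\in A:g_p=s_p\}\big).\label{cap}
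\end{align}

Call a distribution $\pi$ on $\mathcal T$ \emph{admissible} if its values are multiples of $1/(h|\mathcal T|)$ and the mean numbers of heads and tails differ by at most $C/h$. Let $\bar w$ be the mean total weight of a tile under $\pi$, and $\hat w$ the largest total weight of a tile. Each admissible $\pi$ defines a source as follows.

Draw $T\sim\pi$, and let $Y$ be uniform on $\B_T$. We regard $T$ as part of $Y$. Eve's observation $Z$ is $Y$ with probability $1-q$, and only $T$ with probability $q$. Using independent randomness, generate a pair $(E,D)$:
\begin{itemize}
\item With probability $1-\varepsilon$ the letter is \emph{ordinary}. Draw independent uniform indices $S_p\in\{1,\dots,m\}$. Set $E=(T,S,\,Y\bmod (K_0+K(S)))$ and $D=0$.
\item With probability $\varepsilon$ the letter is \emph{checked}. Draw $\nu$ uniformly from $\B_T$. If $\nu$ lies in a tolerated subspace, set $E=(T,\nu,Y)$ and $D=0$. Otherwise set $E=(T,\nu,\{Y,Y+\nu\})$, and let the bit $D$ tell which member of this pair is $Y$.
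\end{itemize}
Let $R=\lceil\log|\mathcal Y|\rceil+L\hat w$. Let $X=(X',X'')$ consist of one fair bit $X'$ and $R$ fair bits $X''$, independent of everything above. Put $W=(E,X'\oplus D)$.

Helen also observes $R$ independent fair bits per letter. We omit them from the notation and treat them as private randomness. They make the term $H(Y|X,Z)$ in Theorem \ref{T2} inactive, so the achievability below holds for a deterministic helper too.

The \emph{target} is the rational triple
\begin{align}
R_x=R+C\varepsilon^2,\quad R_y=R,\quad \Delta=R-H(Y|E)+H(Y|Z)+\frac Lm\Big(\frac{\bar w}2-\frac{4\hat w}h\Big).\label{target}
\end{align}

\begin{Lem}\label{red}
If the machine halts, then for every $h$ the target is achievable for some admissible $\pi$. Otherwise, for all large $h$ and all admissible $\pi$, no achievable triple is within $\varepsilon^2$ of the target.
\end{Lem}

Lemma \ref{red} implies Theorem \ref{T3}. Replace each source by a product of $\varepsilon^{-2}$ independent copies, which multiplies its region by $\varepsilon^{-2}$, and scale the target accordingly. Run the supposed algorithm on all these instances in parallel. Stop when, for some $h$, it has halted on all the finitely many admissible $\pi$. This procedure stops exactly when the machine does not halt, which is impossible. It remains to prove Lemma \ref{red}.

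\subsubsection{Achievability}

Take a configuration with only good vertices, and let $\pi^*$ be its tile frequencies. Heads and tails balance under $\pi^*$, so rounding gives an admissible $\pi\ge(1-1/h)\pi^*$.

Given the tiles of $N$ letters, group as many letters as possible into copies of the configuration. The grouped letters have expected total weight at least $N(\bar w-\hat w/h)-o(N)$. Let $V$ consist of all tiles, all ungrouped letters, and the following sums:
\begin{itemize}
\item for each matched pair of ports, the sums of their corresponding private blocks;
\item for each triangle $\{i,i[a],i[b]\}$ arising from a corner, the sum of its three corner blocks.
\end{itemize}
By goodness, each block of a grouped letter occurs in exactly one sum.

Suppose all neighbors of $i$ are ordinary. Then the sums and the neighbors' observations place $Y_i$ in a coset of a tolerated subspace, whose guesses are the indices of the partner ports. Such a coset and $E_i$ determine $D_i$. Hence $H(D^N|V,E^N)\le NC\varepsilon^2$.

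Consider a matched pair $p,p'$. If both letters are ordinary and $S_p=S_{p'}$, then adding the same element of $K_p(S_p)$ at both ports changes neither $V$ nor $E^N$. These changes are linearly independent across pairs. So the pair contributes at least $Lw_p(1-2\varepsilon)/m$ to $H(Y^N|V,E^N)$.

For Eve, a sum with $k\ge1$ erased terms leaves $6(k-1)\le6\binom k2$ dimensions unknown. So the pair accounts for at most $6Lw_pq^2=6Lw_p/(hm)$ of $H(Y^N|V,Z^N)$. Summing over pairs,
\begin{align}
H(Y^N|V,E^N)-H(Y^N|V,Z^N)\ge\frac{NL}m\Big(\frac{\bar w}2-\frac{4\hat w}h\Big)-o(N).\label{gain}
\end{align}

Now apply the inner bound of Theorem \ref{T2} to blocks of $N$ letters, with helper rate $NR$. We get
\[
\xi=NR+H(D^N|V,E^N),\qquad R_k=\min\big(NR,\ NR+H(V|Z^N)-H(V|E^N)\big).
\]
The equivocation is at least $R_k$, because $H(X^N|Z^N)\ge\xi\ge R_k$. The target has $\Delta\le R$, because $H(Y|E)-H(Y|Z)\ge(1-\varepsilon-6q)L\bar w$. Since $V$ is a function of $Y^N$, inequality (\ref{gain}) gives $R_k\ge N\Delta-o(N)$. Letting $N\to\infty$ shows that the target is achievable.

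\subsubsection{Converse}

Suppose that, for infinitely many $h$, some admissible $\pi$ has an achievable triple within $\varepsilon^2$ of its target. For each such $h$, take a sufficiently accurate code whose length $n$ is large in terms of $h$. From now on, $o(\cdot)$ refers to $h\to\infty$. All implicit constants and rates of convergence depend only on $\mathcal T$. We construct configurations in which all but $o(n)$ of the vertices are good, so that the machine halts by Lemma \ref{tiles}.

\medskip\noindent\textbf{Step 1: Two entropy bounds.}
We have $H(X^n|J_y,W^n)=nR+H(D^n|J_y,E^n)$. Alice's rate and Fano's inequality therefore give
\begin{align}
H(D^n|J_y,E^n)=O(\varepsilon^2n).\label{hard}
\end{align}
Given $J_y$, the sequence $E^n$ is independent of $(X^n,J_x)$. Hence
\[
H(X^n|J_x,J_y)=H(X^n|J_x,J_y,E^n)\le n+H(X^n|J_x,J_y,W^n)\le2n,
\]
and so
\[
H(X^n|J_x,Z^n)\le H(J_y|Z^n)+2n\le nR+I(J_y;E^n)-I(J_y;Z^n)+O(n).
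\]
For $B=E$ and $B=Z$, we have $I(J_y;B^n)=I(J_y;Y^n)-nH(Y|B)+H(Y^n|J_y,B^n)$. Comparing with (\ref{target}) and using $L/m\to\infty$, we obtain
\begin{align}
H(Y^n|J_y,E^n)-H(Y^n|J_y,Z^n)\ge\frac{nL}m\Big(\frac{\bar w}2-o(1)\Big).\label{soft}
\end{align}

\medskip\noindent\textbf{Step 2: Guesses.}
Let $U_i=(J_y,T^n,E_{-i},D_{-i})$, and let $\mu_i$ be the conditional law of $Y_i$ given $U_i$. Since $h_2(x)\ge2\min(x,1-x)$,
\[
H(D_i|U_i,E_i)\ge\frac{\varepsilon}{|\mathcal Y|}\,\E\sum_\nu\sum_y\mu_i(y)\mu_i(y+\nu),
\]
where $\nu$ ranges over the vectors in no tolerated subspace. The double sum is the probability that two independent samples from $\mu_i$ differ by such a vector.

Say that an estimate $\hat Y_i(U_i)$ \emph{fails} if $Y_i-\hat Y_i$ lies in no tolerated subspace. By (\ref{hard}), there are estimates whose expected number of failures is $O(\varepsilon|\mathcal Y|n)\le n/m^6$.

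Let $\Omega$ consist of $J_y$, $T^n$, and the set of checked letters with their values of $\nu$ and $Y$. From here on we work only with the ordinary letters. Let $y$ denote their joint value and $\mu$ its conditional law given $\Omega$. The indices $S$, and the set $I$ of letters erased at Eve, are independent of $(\Omega,y)$.

Fix $(\Omega,y)$. For each assignment $s$ of indices to all ports, let $\Lambda_i(s)$ be the first tolerated subspace that contains $y_i-\hat y_i$, and let $g_p(s)$ be its guesses. If the estimate fails, let $\Lambda_i(s)$ be the whole space of the letter and set its guesses to $1$. Let $f(s)$ be the number of failures, and let
\[
\U(s)=\{p:g_p(s)=s_p\}
\]
be the set of correct guesses. Note that $g_p(s)$ does not depend on $s_p$.

\medskip\noindent\textbf{Step 3: An approximate rank function.}
For a subspace $Q$ of the joint space of the letters, define
\[
\kappa(Q)=\frac1L\log\frac{\mu(y+Q)}{\mu(y)},\qquad r(Q)=\dim Q-\kappa(Q),\qquad r(Q|Q')=r(Q+Q')-r(Q').
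\]
The function $\kappa$ is nonnegative and increasing. Call $Q$ \emph{standard} if it is a product, over the blocks, of spans of fixed vectors. There are $m^{O(n)}$ standard subspaces. For a set $P$ of ports or of letters, let $\B_P$ be the sum of all their blocks.

Put $\eta=n/m^2$. With probability at least $1-m^{O(n)}2^{-mn}$, the following hold for all standard $Q$ and $Q'\subset Q''$, all $s$, and all sets $A$ of ports:
\begin{align}
r(Q')&\le r(Q'')+\eta,\label{r1}\\
r(Q|Q'')&\le r(Q|Q')+2\eta,\label{r2}\\
\kappa(K_0+K(s,A))&\le\kappa\big(K(s,A\cap\U(s))\big)+O(\eta+f(s)).\label{r3}
\end{align}
To prove the first two, note that under $\mu$ each of the ratios
\[
\frac{\mu(y+Q'')/|Q''|}{\mu(y+Q')/|Q'|},\qquad
\frac{\mu(y+Q_1)\,\mu(y+Q_2)}{\mu(y+Q_1\cap Q_2)\,\mu(y+Q_1+Q_2)}
\]
has mean at most one. So each exceeds $2^{L\eta}=2^{mn}$ with probability at most $2^{-mn}$. Take a union bound over the standard subspaces and their pairwise intersections. The first ratio gives (\ref{r1}). The second, with $Q_1=Q+Q'$ and $Q_2=Q''$, then gives (\ref{r2}).

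For (\ref{r3}), fix $s$, $A$, and subspaces $\Lambda_i$ that are each tolerated or the whole space of the letter. Put $Q=K_0+K(s,A)$ and $Q'=Q\cap\prod_i\Lambda_i$. The coset $y+Q$ determines the estimates $\hat y_i$ for the indices $s$. It therefore determines the set $(y+Q)\cap\prod_i(\hat y_i+\Lambda_i)$, which is empty or a coset of $Q'$. The probability that this set equals $y+Q'$ while $\mu(y+Q')<2^{-mn}\mu(y+Q)$ is at most $2^{-mn}$. After a union bound we may take $\Lambda_i=\Lambda_i(s)$, and obtain $\kappa(Q)\le\kappa(Q')+\eta$. By (\ref{cap}), $Q'$ lies in the sum of $K(s,A\cap\U(s))$ and the spaces of the failed letters. Now (\ref{r1}) gives (\ref{r3}).

Next, let $\Gamma=\E_S\,\kappa(K_0+K(S))-\E_I\,\kappa(\B_I)$. Conditioning on $\Omega$ lowers the first entropy in (\ref{soft}) by at most $H(D^n)\le n$, and does not raise the second. Hence $m\E\Gamma\ge n\bar w/2-o(n)$.

Outside an event of probability at most $m^{-3}$, the inequalities (\ref{r1})--(\ref{r3}) hold, $\E_Sf(S)\le\eta$, and the tile counts are within $n/h$ of $n\pi$. The exceptional event contributes $o(n)$ to $m\E\Gamma$. This is because $\Gamma\le-L^{-1}\log\mu(y)$, which exceeds the total dimension by more than $x$ with probability at most $2^{-Lx}$. We can therefore fix one $(\Omega,y)$ that has all these properties and satisfies
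\[
m\Gamma\ge w_{\rm tot}/2-o(n),
\]
where $w_{\rm tot}$ is the total weight of all ports.

\medskip\noindent\textbf{Step 4: Removing predictable guesses.}
Reveal information about $S$ by the following rule. Ask whether $S_p=v$ whenever
\begin{itemize}
\item port $p$ has had fewer than $h^2$ questions, all answered no, and $v$ has not been asked at $p$; and
\item $\Pr(g_p(S)=v\mid\text{answers so far})>1/h$.
\end{itemize}
Stop when no such question remains. Let $A_0$ be the set of ports that answered yes, and call the other ports \emph{live}. Given the answers, the indices of the live ports are independent and uniform on their unasked values.

By the maximal inequality for nonnegative martingales, $v$ is ever asked at $p$ with probability at most $h\Pr(g_p(S)=v)$. So $p$ receives at most $h$ questions on average. It is \emph{capped}, meaning that it receives $h^2$ questions, with probability at most $1/h$.

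The $k$th question at a port is answered yes with probability $1/(m-k+1)$, whatever the past. Drawing these answers in advance places $A_0$ inside a set that contains each port independently with probability $h^2/m$. Since $Ch^2/m\le q$, we can couple $I$ with $S$ so that $K(S,A_0)\subset\B_I$. Therefore
\[
G=m\,\E\big[\kappa(K_0+K(S))-\kappa(K(S,A_0))\mid\text{answers}\big]
\]
has mean at least $m\Gamma$.

Let $\bar f=\E[f(S)\mid\text{answers}]$. A live port lies in $\U(S)$ with conditional probability at most $1/(m-h^2)$. Thus (\ref{r3}) and (\ref{r1}) give $G\le O(n+m\bar f)$. By Markov's inequality, with probability $1-o(1)$ we have $\bar f\le n/m^{3/2}$, and at most $n/\sqrt h$ ports are capped or in $A_0$. The remaining outcomes contribute $o(n)$ to $\E G$. Fix answers with these two properties and with $G\ge w_{\rm tot}/2-o(n)$. All probabilities below are conditional on them.

For a set $A$ of live ports, put $\phi(A)=m\,\E\kappa(K(S,A\cup A_0))$. By (\ref{r3}),
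\begin{align}
\phi(\text{all live ports})-\phi(\emptyset)\ge w_{\rm tot}/2-o(n).\label{tot}
\end{align}

\medskip\noindent\textbf{Step 5: Most guesses depend on a single port.}
For a live port $p$, let $F_p$ be the vector of indicators $1\{g_p(S)=v\}$, indexed by the values $v$ not asked at $p$. Take the orthogonal decomposition $F_p=\sum_JF_{p,J}$ over sets $J$ of live ports \cite[Section 8.3]{OD}, and put $\alpha_{p,J}=\E\|F_{p,J}\|^2$. These numbers sum to $\Pr(F_p\ne0)\le1$, and they vanish when $p\in J$. If $p$ is not capped, then $\alpha_{p,\emptyset}\le1/h$.

Let $A'\subset A$, and obtain $S'$ from $S$ by redrawing the live indices outside $A$. Apply (\ref{r3}) for $S$ and then for $S'$. This replaces $A\cup A_0$ by its intersection with $\U(S)\cap\U(S')$. A port $p\in A$ survives with probability at most
\[
\frac{\E\langle F_p(S),F_p(S')\rangle}{m-h^2}=\frac{\sum_{J\subset A}\alpha_{p,J}}{m-h^2}.
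\]
Removing the survivors outside $A'\cup A_0$ by (\ref{r1}), we get
\begin{align}
\phi(A)-\phi(A')\le\sum_{p\in A\setminus A'}w_p\sum_{J\subset A}\alpha_{p,J}+O(n/h^3).\label{peel}
\end{align}

Give each live port an independent uniform level in $\{1,\dots,h\}$. Sum (\ref{peel}) over the nested sets of ports with level at most $k$, for $k=1,\dots,h$. After averaging over the levels, $\alpha_{p,J}$ has coefficient at most $w_p(1/(|J|+1)+1/h)$. Write $1-\delta_p=\sum_{|J|=1}\alpha_{p,J}$. Then (\ref{tot}) yields
\[
\frac{w_{\rm tot}}2-o(n)\le\sum_pw_p\Big(\frac{1-\delta_p}2+\frac{\delta_p}3\Big),
\qquad\text{so}\qquad \sum_p\delta_p=o(n).
\]

We claim that some live port $\sigma(p)\ne p$ satisfies
\begin{align}
\alpha_{p,\{\sigma(p)\}}\ge1-54\delta_p.\label{dict}
\end{align}
Drop the subscript $p$, split the live ports into two sets, and write $F=F(s,t)$ accordingly. Let $x$ and $x'$ be the sums of $\alpha_J$ over the singletons in the two sets. With primes on $s$ and $t$ denoting independent copies, the integer vector
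\[
F(s,t)-F(s',t)-F(s,t')+F(s',t')
\]
has mean square at most $4\delta$. So it is nonzero with probability at most $4\delta$.

The events $\{F(s,t)\ne F(s',t)\}$ and $\{F(s,t)\ne F(s,t')\}$ have probabilities at least $x$ and $x'$, since two values of $F$ are at squared distance at most $2$. If both events occur and $F(s,t)\ne0$, the displayed vector is nonzero. Hence both occur with probability at most $5\delta$. Replacing $t$ by a fresh copy in the first event, and $s$ by a fresh copy in the second, makes them independent. It changes each event on a set of probability at most $4\delta$. Thus $xx'\le13\delta$. Averaging over a uniformly random split gives $(1-\delta)^2-\sum_{|J|=1}\alpha_J^2\le52\delta$, which proves (\ref{dict}).

Combining (\ref{peel}) and (\ref{dict}),
\begin{align}
\phi(A)-\phi(A')\le w\{p\in A\setminus A':\sigma(p)\in A\}+54\sum_{p\in A\setminus A'}w_p\delta_p+O(n/h^3).\label{peel2}
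\end{align}

\medskip\noindent\textbf{Step 6: The map $\sigma$ is nearly a matching.}
Each component of the directed graph $p\mapsto\sigma(p)$ contains one cycle, of length at least two. Choose a lightest port on that cycle as its root. Let $d(p)$ be the number of steps from $p$ to the root. Give $p$ the level congruent to $k-d(p)$ modulo $h$, where $k$ is uniform.

If $p$ is not a root, then $\sigma(p)$ has a higher level than $p$ with probability $1-1/h$. Summing (\ref{peel2}) over the levels and using (\ref{tot}), we find that the roots have total weight at least $w_{\rm tot}/2-o(n)$.

Call two ports \emph{partners} if they form a 2-cycle and have equal weights, and hence equal labels. In each component, the total weight minus twice the weight of the root is at least one third of the number of ports without a partner. So all but $o(n)$ ports have partners.

\medskip\noindent\textbf{Step 7: A port is spanned by its partner.}
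Let $P$ contain at most one port from each pair of partners, and no other ports. Let $P^*$ be the set of their partners. We claim that, uniformly in $P$,
\begin{align}
r(\B_P|\B_{P^*})\le o(n).\label{span}
\end{align}
Add the live ports in four stages: first $P^*$, then $P$, then one port from each other pair, and then the rest. By (\ref{peel2}), the first and third increments of $\phi$ are $o(n)$, and the fourth is at most $w_{\rm tot}/2-w(P)+o(n)$. By (\ref{tot}), the second is at least $w(P)-o(n)$.

Put $M=K(S,P\cap\U(S))$, so that $m\E\dim M\le w(P)+o(n)$. By (\ref{r3}), adding only $M$ in the second stage already produces that increment, up to $o(n)$. Hence
\[
m\,\E\,r\big(M\,\big|\,K(S,P^*\cup A_0)\big)\le o(n).
\]
By (\ref{r2}), it follows that $m\,\E\,r(M|\B_{P^*\cup A_0})\le\zeta n$, for some $\zeta\to0$ not depending on $P$.

Choose an integer $k\le h$ with $k\to\infty$ and $k\zeta\to0$. Let $\bar M$ be the sum of $km$ independent copies of $M$. The chain rule for $r$ and (\ref{r2}) give
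\[
\E\,r(\bar M|\B_{P^*\cup A_0})\le k\zeta n+2km\eta=o(n).
\]
All but $o(n)$ ports of $P$ are uncapped and have $\delta_p\le1/2$. Such a port is guessed correctly with probability at least $1/(2m)$ in each copy. Given a correct guess, no index has probability above $2/h$. So with probability $1-o(1)$ the port is guessed correctly with six distinct indices, and then $\bar M$ contains all its blocks. Thus $\bar M$ has expected codimension $o(n)$ in $\B_P$. Since $|A_0|=o(n)$, monotonicity of $\kappa$ and (\ref{r1}) give (\ref{span}).

\medskip\noindent\textbf{Step 8: Tails are matched to heads.}
By (\ref{r3}) and (\ref{r1}), some $s$ has $\kappa(K_0+K(s))=o(n)$. For any sum $\B$ of blocks, apply (\ref{r1}) to $\B\cap(K_0+K(s))\subset\B$. This gives
\begin{align}
r(\B)\ge5n_{\rm tail}+n_{\rm head}+2n_{\rm corner}-o(n),\label{low}
\end{align}
where the three terms count the private tail blocks, private head blocks and corner blocks in $\B$.

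Let $P$ contain one port from each pair of partners that are both tails. By (\ref{span}), $r(\B_{P\cup P^*})\le6w(P)+o(n)$. By (\ref{low}), this rank is at least $5\cdot\frac34\cdot2w(P)-o(n)$. Hence $w(P)=o(n)$. As $\pi$ is admissible, there are also only $o(n)$ pairs of heads. After discarding both kinds of pairs, we have a configuration on the ordinary letters with $o(n)$ unmatched ports.

\medskip\noindent\textbf{Step 9: Triangles close.}
Give the letters levels from a bounded range, with adjacent letters at different levels. Let $n_c$ count the corners with both ports matched. Let $n_{\min}$ count those among them whose letter is lower than both corresponding neighbors.

Bound the rank of the whole space by adding the letters level by level. By (\ref{span}) and (\ref{r2}), the blocks of ports that lead to lower levels add $o(n)$. Every other block adds at most $6$. A corresponding pair of private blocks thus contributes $6$ to this upper bound, and it contributes $5+1$ to the lower bound (\ref{low}). Comparing the two bounds gives
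\begin{align}
n_{\min}\ge n_c/3-o(n)\quad\text{for every such choice of levels.}\label{mins}
\end{align}

Consider the letters $i$ such that $i$ and its neighbors have all ports matched, but $i[a][b]\ne i[b]$ at some corner $\{a,b\}$. For such a corner, $i[a]$ and $i[b]$ are not adjacent. Since degrees are bounded, a constant fraction of these letters form a set $\mathcal O$ with pairwise distances at least $6$. Fix one such corner for each $i\in\mathcal O$.

Partition the letters into a bounded number $k_0\ge3$ of classes, so that letters within distance $3$ lie in different classes. Assign the levels $1,\dots,k_0$ to the classes by a uniformly random permutation. Then $\E n_{\min}=n_c/3$.

Whenever $i\in\mathcal O$ and $i[a],i[b],i$ have levels $1,2,3$, exchange the levels of $i[b]$ and $i$. All their other neighbors have levels above $3$, so among adjacent letters only the order of $i$ and $i[b]$ changes. The letter $i[b]$ loses from $n_{\min}$ every corner that contains its port to $i$. The letter $i$ gains every corner that contains its port to $i[b]$, except $\{a,b\}$. The two ports have the same label, so $n_{\min}$ drops by exactly one.

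After these exchanges, $\E n_{\min}\le n_c/3-|\mathcal O|/k_0^3$. By (\ref{mins}), $|\mathcal O|=o(n)$. Thus all but $o(n)$ vertices are good, and the machine halts by Lemma \ref{tiles}. This proves Lemma \ref{red}, and with it Theorem \ref{T3}. \hfill$\square$

\begin{thebibliography}{99}
\bibitem{Shannon} C. E. Shannon. Communication theory of secrecy systems. \emph{Bell Syst. Tech. J.}, 28:656--715, 1949.
\bibitem{TUR} R. Tandon, S. Ulukus, and K. Ramchandran. Secure source coding with a helper. \emph{IEEE Trans. Inf. Theory}, 59(4), 2013. arXiv:0910.5759.
\bibitem{AK} R. Ahlswede and J. K\"orner. Source coding with side information and a converse for degraded broadcast channels. \emph{IEEE Trans. Inf. Theory}, 21(6), 1975.
\bibitem{Wyner} A. D. Wyner. On source coding with side information at the decoder. \emph{IEEE Trans. Inf. Theory}, 21(3), 1975.
\bibitem{PR} V. Prabhakaran and K. Ramchandran. On secure distributed source coding. In \emph{IEEE Inf. Theory Workshop}, 2007.
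\bibitem{GEP} D. G\"und\"uz, E. Erkip, and H. V. Poor. Secure lossless compression with side information. In \emph{IEEE Inf. Theory Workshop}, 2008. arXiv:0803.1195.
\bibitem{VP} J. Villard and P. Piantanida. Secure multiterminal source coding with side information at the eavesdropper. \emph{IEEE Trans. Inf. Theory}, 59(6), 2013. arXiv:1105.1658.
\bibitem{CK13} Y.-K. Chia and K. Kittichokechai. On secure source coding with side information at the encoder. arXiv:1307.0974, 2013.
\bibitem{Public} K. Kittichokechai, Y.-K. Chia, T. J. Oechtering, M. Skoglund, and T. Weissman. Secure source coding with a public helper. arXiv:1307.1397, 2013.
\bibitem{Bross} S. I. Bross. Secure cooperative source-coding with side information at the eavesdropper. \emph{IEEE Trans. Inf. Theory}, 62, 2016.
\bibitem{EP} D. Elkouss and D. P\'erez-Garc\'ia. Memory effects can make the transmission capability of a communication channel uncomputable. arXiv:1601.06101, 2016.
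\bibitem{Li} C. T. Li. Undecidability of network coding, conditional information inequalities, and conditional independence implication. arXiv:2205.11461, 2022.
\bibitem{QC} The uncomputability of quantum capacity. arXiv:2612.19998.
\bibitem{GN} The uncomputability of Gaussian network capacity. arXiv:2612.51166.
\bibitem{BCLV} L. Bowen, M. Chapman, A. Lubotzky, and T. Vidick. The Aldous--Lyons conjecture I: Subgroup tests. arXiv:2408.00110.
\bibitem{BCV} L. Bowen, M. Chapman, and T. Vidick. The Aldous--Lyons conjecture II: Undecidability. arXiv:2501.00173.
\bibitem{FKN} E. Friedgut, G. Kalai, and A. Naor. Boolean functions whose Fourier transform is concentrated on the first two levels. \emph{Adv. Appl. Math.}, 29(3), 2002.
\bibitem{MGL} A. D. Wyner and J. Ziv. A theorem on the entropy of certain binary sequences and applications: Part I. \emph{IEEE Trans. Inf. Theory}, 19(6), 1973.
\bibitem{CKbook} I. Csisz\'ar and J. K\"orner. \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd ed. Cambridge University Press, 2011.
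\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\end{thebibliography}
\end{document}
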